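\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ol}{\overline}
\newcommand{\pf}{\noindent{\bf Proof.} }

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\begin{document}

\title[torus-stable curves and smoothness]
{Torus-stable curves and smoothness of orbit closures
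for $\Sp(p,q)$ and $\SO^*(2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the McGovern--Trapa classification of the
rationally smooth $K$ orbit closures in the flag variety for $\Sp(p,q)$
and $\SO^*(2n)$, and of its independence of isogeny. A single argument
shows that if $K$ has full rank and all noncompact roots are short, then
every rationally smooth orbit closure is the preimage of a closed orbit
in a partial flag variety. The pattern avoidance criteria are read off
from this. For $\SO^*(2n)$ we find some smooth closures that the
original list omits.
\end{abstract}

\maketitle

Let $K$ be a symmetric subgroup of a connected complex reductive group
$G$, and let $\caB$ be the flag variety of $G$. There is an easy way to
produce smooth closures of $K$ orbits on $\caB$: pull back a closed orbit
from a partial flag variety. The resulting varieties are the supports of
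the derived functor modules. McGovern \cite{M1} showed that for the real
form $\U(p,q)$ no other orbit closure is even rationally smooth, and that
the parameters of these orbits are characterized by avoiding eight
patterns. McGovern and Trapa \cite[Theorems 3.2 and 4.2]{MT} gave the
corresponding classification for $\Sp(p,q)$ and $\SO^*(2n)$, and found it
to be independent of isogeny.\footnote{We refer throughout to the arXiv
versions of \cite{M1} and \cite{MT} that list eight patterns.} A survey
is given in \cite{M2}.

The proofs in \cite{M1} and \cite{MT} rest on a numerical test of
Springer \cite{S}. From a parameter containing a bad pattern one builds
a closed orbit, and then uses the closure order and a dimension formula
to show that the test detects a singularity there. For $\Sp(p,q)$ this
takes a chain of reductions and an induction, on top of the theorem for
$\U(p,q)$. For $\SO^*(2n)$, and for the other groups in each isogeny
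class, the details are left to the reader.

We start from the same test but argue in the other direction. If an
orbit closure $X$ passes it, then exactly $\dim X$ torus-stable curves of
$X$ go through each fixed point. We show that the set of noncompact roots
labeling these curves does not change when one moves along one of the
noncompact curves. This forces it to be the set of noncompact roots of a
standard Levi subgroup, and $X$ is the corresponding pullback
(Theorem \ref{t:main}). The argument uses no parameters, no closure
order, no dimension formula for the orbits, and no induction on the rank.
It treats the three families together, along with every other equal rank
pair of simply laced type; we have not seen the result stated in that
generality. Independence of isogeny follows in a few lines. Patterns
enter only at the end, when we write down the parameters of the
pullbacks (Theorems \ref{t:upq}, \ref{t:sppq} and \ref{t:sostar}).

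Beyond textbook material we quote two things: the necessity of the test
(Theorem \ref{t:curves}), and the parametrization of orbits that is needed
to state the pattern criteria. Several ideas are borrowed. Counting
torus-stable curves and projecting onto the span of their tangent lines
come from the work of Carrell and Peterson \cite{C} and Brion \cite{Br}.
Passing to the fixed points of a subtorus is used in \cite{Br} and by
Billey and Braden \cite{BB}. Comparing the two ends of a curve is in the
spirit of the Peterson translation studied by Carrell and Kuttler
\cite{CK}. The description of the good parameters for $\U(p,q)$ as
concatenations is from \cite{M1}.

The statements in \cite{MT} need two corrections, and it is the corrected
statements that we prove. Springer's test must be passed at every closed
orbit in $X$, and not merely at one (Example \ref{e:every}). Also, the
list of exceptional smooth closures for $\SO^*(2n)$ must be enlarged
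(Example \ref{e:missing}).

\section{preliminaries}
\label{s:prelim}

Fix a maximal torus $T$ of $G$, with root system $\Delta$ and Weyl group
$W$. Let $\theta$ be an involution given by conjugation by some $t\in T$,
and let $K\supset T$ be the identity component of $G^\theta$. A root
$\alpha$ is {\em compact} if $\alpha(t)=1$ and {\em noncompact} if
$\alpha(t)=-1$. Write $G_\alpha$ for the group generated by the root
subgroups for $\pm\alpha$; it lies in $K$ if $\alpha$ is compact.

A parabolic subgroup $Q\supset T$ contains a Borel subgroup of $K$, so
$KQ/Q$ is closed in $G/Q$ and is a partial flag variety for $K$. Every
closed $K$ orbit on a partial flag variety arises in this way, since it
has a $T$-fixed point. Moreover, a parabolic subgroup containing $t$
contains a maximal torus through $t$, and such a torus lies in $K$ and
is $K$-conjugate to $T$. So the closed orbits are exactly the orbits of
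the parabolic subgroups that contain $t$.

\begin{defn}
A {\em derived functor variety} is the preimage of a closed $K$ orbit
under the projection from $\caB$ to a partial flag variety $G/Q$.
\end{defn}

Such a variety fibers over the closed orbit, with fiber the flag variety
of a Levi factor of $Q$. It is therefore smooth and irreducible. As $K$
has finitely many orbits on $\caB$, it is an orbit closure.

For a $T$-fixed point $x\in\caB$, let $B_x$ be its stabilizer and
$\Delta_x^+$ the set of roots of $B_x$. Thus
$\Delta^+_{wx}=w\Delta^+_x$ for $w\in W$. The map
$\xi\mapsto\exp(\xi)x$ identifies
\[
\frn=\bigoplus_{\alpha\in\Delta_x^+}\frg_{-\alpha}
\]
$T$-equivariantly with an open neighborhood of $x$. The axis
$\frg_{-\alpha}$ has closure $G_\alpha x\simeq\bbP^1$, which joins $x$ to
$s_\alpha x$. We note that
\begin{equation}
\label{e:axis}
\text{a closed $T$-stable subset of $\frn$ containing some $\xi\neq0$
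contains an axis.}
\end{equation}
Indeed, the weights occurring in $\xi$ lie in an open half-space and no
two are proportional. Pick one that spans an extreme ray of the cone they
generate. Some one-parameter subgroup of $T$ fixes that component of
$\xi$ and contracts the others to zero, and \eqref{e:axis} follows. In
particular, the $G_\alpha x$ are the only closed irreducible $T$-stable
curves through $x$.

Now let $X\subset\caB$ be closed and $K$-stable. For $x\in X^T$ put
\[
N_x=\{\alpha\in\Delta \mid \alpha \text{ is noncompact and }
G_\alpha x\subset X\},\qquad N_x^+=N_x\cap\Delta_x^+ .
\]
The curves $G_\alpha x$ with $\alpha$ compact all lie in $X$, and there
are $\dim Kx$ of them. So $X$ contains exactly $\dim X$ of the curves
through $x$ if and only if
\begin{equation}
\label{e:count}
\#N_x^+=\dim X-\dim Kx .
\end{equation}

\begin{theorem}[\cite{S}, {\cite[Section 1]{Br}}]
\label{t:curves}
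If a $K$ orbit closure $X$ is rationally smooth near $x\in X^T$, then
\eqref{e:count} holds.
\end{theorem}

In Brion's form this is a general fact about torus actions. If a variety
is rationally smooth near an isolated fixed point, and finitely many
closed irreducible stable curves pass through that point, then their
number is the dimension.

When $X=\ol\caO$ and $\caO_{cl}=Kx$, the set $N_x^+$ is the set
$S(\caO,\caO_{cl})$ of \cite[Theorem 1.1]{MT}. (As in the computations
there, $s_\alpha\cdot\caO_{cl}$ is to be taken as the orbit of a general
point of $G_\alpha x$.) We call $\#N_x^+>\dim X-\dim Kx$ {\em Springer's
inequality} at the closed orbit $Kx$. Part (a) of the next lemma says
that it fails exactly when \eqref{e:count} holds.

\begin{lemma}
\label{l:levi}
Let $X$ be a $K$ orbit closure and let $x\in X^T$.
\begin{enumerate}
\item[(a)] We have $\#N_x^+\geq\dim X-\dim Kx$.
\item[(b)] Suppose equality holds. If $L\supset T$ is a Levi subgroup
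whose noncompact roots all belong to $N_x$, then $Lx\subset X$.
\end{enumerate}
\end{lemma}

\pf Let $Y=\{\xi\in\frn\mid\exp(\xi)x\in X\}$, let $A$ be the span of the
axes contained in $Y$, and let $f\colon Y\to A$ be the coordinate
projection. By \eqref{e:axis}, $f^{-1}(0)=\{0\}$. A one-parameter
subgroup of $T$ contracting $\frn$ to $0$ grades $\C[A]$ and $\C[Y]$
positively, so $f$ is finite by the graded Nakayama lemma. Hence
\[
\dim X=\dim Y\leq\dim A=\dim Kx+\#N_x^+ .
\]

If equality holds, then $f$ is onto. Let $S$ be the identity component of
the center of $L$. Then $\frn^S=\frn\cap\frl$, and this lies in $A$ by
hypothesis. Given $a\in\frn^S$, choose $\xi\in f^{-1}(a)$. The fiber
$f^{-1}(a)$ is finite and stable under the connected group $S$, so
$\xi\in\frn^S\subset A$. Therefore $a=f(\xi)=\xi\in Y$. Thus $X$ contains
$\exp(\frn\cap\frl)x$, which is dense in $Lx$. \qed

\section{short noncompact roots}
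\label{s:main}

Fix a $W$-invariant inner product, and call a root {\em short} if its
length is minimal in $\Delta$. In this section we assume that
\begin{equation}
\label{e:short}
\text{every noncompact root is short.}
\end{equation}
This is automatic in types A, D and E. Recall that if $\alpha$ is short
and $\beta\neq\pm\alpha$ is any root, then
$\langle\alpha,\beta^\vee\rangle\in\{0,\pm1\}$.

\begin{lemma}
\label{l:plane}
A plane contains at most two pairs $\pm\alpha$ of noncompact roots.
\end{lemma}

\pf Distinct lines spanned by short roots meet at an angle of at least
$60^\circ$. Three such lines in a plane are therefore equally spaced, and
for a suitable choice of signs the three roots add up to zero. They
cannot all take the value $-1$ at $t$. \qed

\begin{lemma}
\label{l:down}
Let $X$ be a $K$ orbit closure and let $x\in X^T$. Suppose $\mu\in N_x$
and $\mu=\alpha+\beta$, where $\alpha,\beta\in\Delta_x^+$ and $\beta$ is
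compact. Then $\alpha\in N_x$.
\end{lemma}

\pf The root $\alpha$ is noncompact, and $-\mu+2\beta$ is not a root by
Lemma \ref{l:plane}. So for suitable root vectors,
\[
\Ad(\exp(ce_\beta))\,e_{-\mu}=e_{-\mu}+ce_{-\alpha}\qquad(c\in\C).
\]
The element $\exp(ce_\beta)$ lies in $K$ and fixes $x$. Applying it to
$G_\mu x\subset X$ shows that $\exp(ae_{-\mu}+be_{-\alpha})x\in X$ for
all $a\neq0$ and all $b$. Now let $a$ tend to $0$. \qed

\begin{theorem}
\label{t:main}
Assume \eqref{e:short}. The following conditions on a $K$ orbit closure
$X\subset\caB$ are equivalent.
\begin{enumerate}
\item[(a)] $X$ is a derived functor variety.
\item[(b)] $X$ is smooth.
\item[(c)] $X$ is rationally smooth.
\item[(d)] Springer's inequality fails at every closed orbit in $X$.
\end{enumerate}
\end{theorem}

\pf We already know that (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d).
Assume (d), so that Lemma \ref{l:levi}(b) applies at every point of
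$X^T$. Fix $x\in X^T$ and write $N=N_x$. Let $W'$ be the group generated
by the reflections $s_\alpha$ with $\alpha\in N$, and put $\Psi=W'N$.
Then $\Psi$ is a root system consisting of short roots, with Weyl group
$W'$. Let $E$ be its span.

\medskip
\noindent{\em Step 1: for all $w\in W'$ we have $wx\in X$ and $N_{wx}=N$.}
Let $y\in X^T$ and $\alpha\in N_y$. Since
$G_\alpha s_\alpha y=G_\alpha y$, we have $s_\alpha y\in X$ and
$\pm\alpha\in N_{s_\alpha y}$. Take any other $\beta\in N_y$, and let $L$
be the Levi subgroup whose roots are those in the plane of $\alpha$ and
$\beta$. By Lemma \ref{l:plane} its only noncompact roots are
$\pm\alpha,\pm\beta$, so $Ly\subset X$ by Lemma \ref{l:levi}(b). As
$G_\beta s_\alpha y\subset Ly$, we get $\beta\in N_{s_\alpha y}$. Thus
$N_y\subset N_{s_\alpha y}$, and by symmetry the two sets are equal. The
claim follows by writing $w$ as a product of generators.

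\medskip
\noindent{\em Step 2: the noncompact roots in $\Psi$ are exactly those in
$N$.}
Let $\Psi_c$ be the set of compact roots in $\Psi$. For $\beta\in\Psi_c$
the reflection $s_\beta\in W'$ has a representative in $K$, which
preserves $X$. So $s_\beta N=N_{s_\beta x}=N$ by Step 1.

It suffices to show that $N\cup\Psi_c$ is stable under $s_\alpha$ for
each $\alpha\in N$. Let $\beta\in N\cup\Psi_c$ be neither proportional
nor orthogonal to $\alpha$. Both roots are short, so
\[
s_\alpha\beta=\beta\pm\alpha=\pm s_\beta\alpha .
\]
If $\beta\in N$, the middle expression shows that
$s_\alpha\beta\in\Psi_c$. If $\beta\in\Psi_c$, the last one shows that
$s_\alpha\beta\in N$.

\medskip
\noindent{\em Step 3: $\Psi$ contains every short root in $E$, and $E$ is
spanned by simple roots of $\Delta_x^+$.}
Both statements come from the following one.
\begin{itemize}
\item[$(*)$] If $\mu\in\Psi$ and $\mu=\alpha+\beta$ with
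$\alpha,\beta\in\Delta_x^+$, then each of $\alpha,\beta$ that is short
lies in $\Psi$.
\end{itemize}
To prove it, choose $w\in W'$ with $w\mu\in N=N_{wx}$. The roots
$w\alpha$ and $w\beta$ lie in $\Delta^+_{wx}$, and exactly one of them,
say $w\beta$, is compact. Lemma \ref{l:down} at the point $wx$ gives
$w\alpha\in N$, so $\alpha\in\Psi$. If $\beta$ is short as well, then
$\beta=s_\alpha\mu\in\Psi$. This proves $(*)$.

The short roots of $\Delta$ form a root system. By $(*)$, a simple root
of $\Psi\cap\Delta^+_x$ is not a sum of two positive short roots, so it
is simple in that system too. Hence $\Psi$ and the system of all short
roots in $E$ have the same base, and they coincide.

Next, suppose $\mu\in\Psi\cap\Delta_x^+$ is not simple in $\Delta_x^+$,
and choose a simple root $\beta$ of $\Delta_x^+$ with $(\mu,\beta)>0$.
Then $s_\beta\mu=\mu-\beta$ is a short positive root. By $(*)$ it lies in
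$\Psi$, and so $\beta\in E$. By induction on the height, $\mu$ is a sum
of simple roots lying in $E$.

\medskip
\noindent{\em Step 4: $X$ is a derived functor variety.}
Let $L\supset T$ be the Levi subgroup with roots $\Delta\cap E$. By
Step 3, $Q=LB_x$ is a parabolic subgroup with Levi factor $L$. By
\eqref{e:short} and Steps 2 and 3, the set of noncompact roots of $L$ is
$N$. Lemma \ref{l:levi}(b) gives $Qx=Lx\subset X$, so $X$ contains the
derived functor variety $KQx$. The dimension of its base $KQ/Q$ is the
number of compact positive roots outside $E$, and that of its fiber $Qx$
is the number of positive roots in $E$. The sum is $\dim Kx+\#N_x^+$,
which equals $\dim X$ by \eqref{e:count}. Since $X$ is irreducible,
$X=KQx$. \qed

\medskip

Isogeny can now be settled for all cases at once. Let $\ol G$ be
isogenous to $G$, and let $\ol K$ be a symmetric subgroup of $\ol G$ with
the same Lie algebra as $K$. The identity component of $\ol K$ has the
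same orbits on $\caB$ as $K$. So the closure of a $\ol K$ orbit is a
finite union $\ol KX$ of translates of a $K$ orbit closure $X$.

\begin{cor}
\label{c:isogeny}
Assume \eqref{e:short}. Each of the conditions {\rm(b)}, {\rm(c)},
{\rm(d)} of Theorem \ref{t:main} holds for $\ol KX$ if and only if it
holds for $X$. In that case $\ol KX$ is the preimage of a closed $\ol K$
orbit in a partial flag variety.
\end{cor}

\pf If $X$ is the preimage of a closed $K$ orbit $Z$, then $\ol KX$ is
the preimage of the closed $\ol K$ orbit $\ol KZ$. It is then a disjoint
union of smooth $K$ orbit closures, and satisfies (b), (c) and (d).
Conversely, the irreducible components of a rationally smooth variety are
disjoint, so (b) or (c) for $\ol KX$ gives (c) for $X$. Finally, (d) for
$\ol KX$ gives (d) for $X$, because the two have the same dimension and
every curve in $X$ lies in $\ol KX$. \qed

\section{$\U(p,q)$}
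\label{s:upq}

What remains is to list the parameters of the derived functor varieties.
Let $\sigma$ be a linear involution of a vector space $V$ of dimension
$n$, with eigenspaces $V_+$ and $V_-$. We call
$(p,q)=(\dim V_+,\dim V_-)$ the signature of $V$. Take $G=\GL(V)$ and
$t=\sigma$, so that $K=\GL(V_+)\times\GL(V_-)$.

A {\em clan} is a string $\gamma=(c_1,\dots,c_n)$ of signs and natural
numbers in which each number that occurs does so exactly twice. It is
taken up to renaming of the numbers, and in a concatenation different
pieces are given different numbers. A complete flag $F$ in $V$ {\em has
clan $\gamma$} if there is a basis $v_1,\dots,v_n$ such that $F_i$ is
spanned by $v_1,\dots,v_i$ and
\begin{equation}
\label{e:basis}
\sigma v_i=\pm v_i \ \text{ if } c_i=\pm,\qquad
\sigma v_i=v_j \ \text{ if $c_i=c_j$ is a number and } i\neq j.
\end{equation}
Here $p$ (resp.\ $q$) must be the number of pairs plus the number of $+$
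(resp.\ $-$) signs, and we call $(p,q)$ the signature of $\gamma$ too.
Every flag has a unique clan, and the flags with a given clan form one
$K$ orbit \cite{MO,Y}. Write $X_\gamma$ for its closure.

A {\em block} is a clan
$(1,2,\dots,k,\epsilon,\dots,\epsilon,k,\dots,2,1)$, where $k\geq0$ and
the signs, if there are any, are all equal. There is exactly one block of
each signature, and it is the clan of a general flag. This is clear if
$pq=0$. Otherwise a general flag has $\sigma F_1\not\subset F_{n-1}$, so
that $F_{n-1}=F_1\oplus V'$ with $V'=F_{n-1}\cap\sigma F_{n-1}$. Its clan
is $(1,\gamma',1)$, where $\gamma'$ is the clan of a general flag in
$V'$, and we repeat.

A clan {\em includes} a second clan (a {\em pattern}) if the second can
be obtained by deleting signs and pairs; otherwise it {\em avoids} it.
The {\em bad patterns} of \cite{M1} are
\begin{gather*}
(1,2,1,2),\quad (1,+,-,1),\quad (1,-,+,1),\quad (1,2,2,3,3,1),\\
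(1,+,2,2,1),\quad (1,-,2,2,1),\quad (1,2,2,+,1),\quad (1,2,2,-,1).
\end{gather*}

\begin{lemma}
\label{l:blocks}
A clan avoids the bad patterns if and only if it is a concatenation of
blocks.
\end{lemma}

\pf No bad pattern is a concatenation of two nonempty clans, so a bad
pattern in a concatenation of blocks would lie within one block. But
every pattern included in a block is a block, and no bad pattern is.

Conversely, if $(1,2,1,2)$ is avoided, then any two pairs are nested or
side by side. The clan is thus a concatenation of single signs and clans
$(1,\delta,1)$. Avoiding the other seven patterns means that $\delta$ has
no opposite signs, no two pairs side by side, and no sign outside any of
its pairs. So $\delta$ is a block, and so is $(1,\delta,1)$. \qed

\begin{theorem}
\label{t:upq}
The variety $X_\gamma$ satisfies the equivalent conditions of Theorem
\ref{t:main} if and only if $\gamma$ avoids the bad patterns.
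\end{theorem}

\pf The parabolic subgroups containing $t$ are the stabilizers of the
$\sigma$-stable flags $0=U_0\subset\dots\subset U_k=V$. So the derived
functor varieties are the sets $K\Phi$, where $\Phi$ is the variety of
complete flags refining such a flag $U$. Now $\Phi$ is the product of the
flag varieties of the quotients $U_i/U_{i-1}$. Lifting bases of these
quotients to $\sigma$-stable complements, we see that
\begin{equation}
\label{e:concat}
\text{the clan of $F\in\Phi$ is the concatenation of its clans on the
$U_i/U_{i-1}$.}
\end{equation}
The open orbit of $K\Phi$ contains a general point of $\Phi$. Its clan is
therefore the concatenation of the blocks having the signatures of the
$U_i/U_{i-1}$. Any sequence of signatures with sum $(p,q)$ can occur, and
Lemma \ref{l:blocks} finishes the proof. \qed

\section{$\Sp(p,q)$}
\label{s:sppq}

Let $V$ have signature $(2p,2q)$, put $n=p+q$, and give $V$ a symplectic
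form $\langle\cdot,\cdot\rangle$ with $V_+\perp V_-$. Take $G=\Sp(V)$ and
$t=\sigma$, so that $K=\Sp(2p,\C)\times\Sp(2q,\C)$. The long roots
$\pm2e_i$ take the value $(\pm1)^2=1$ at $t$, so \eqref{e:short} holds.

We identify $\caB$ with the variety of complete flags that are {\em
self-dual}, meaning that $F_i^\perp=F_{2n-i}$. Let $\gamma^\rev$ denote
$\gamma$ read backwards. A clan is {\em symmetric} if
$\gamma^\rev=\gamma$ and no pair occupies positions $i$ and $2n+1-i$.
Taking the clan of a flag gives a bijection from $K\backslash\caB$ to the
set of symmetric clans of signature $(2p,2q)$ \cite{MO,Y}. We again write
$X_\gamma$ for the orbit closures.

The clan of a general flag is
\begin{equation}
\label{e:open}
\gamma_\circ(p,q)=
(1,2,3,4,\dots,2k-1,2k,\ \epsilon,\dots,\epsilon,\ 2k-1,2k,\dots,3,4,1,2),
\end{equation}
with $k=\min(p,q)$ and with $2|p-q|$ copies of the sign $\epsilon$ of
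$p-q$. Here is the reason. The form $\langle\sigma u,v\rangle$ is
alternating. If $k>0$, it is nonzero on a general isotropic plane $F_2$.
(Consider the span of $a+b$ and $a'-b'$, where $a,a'\in V_+$,
$b,b'\in V_-$ and $\langle a,a'\rangle=\langle b,b'\rangle=1$.) With
$V'=(F_2+\sigma F_2)^\perp$ we then have
\[
F_{2n-2}=F_2\oplus V',\qquad F_{2n-1}=F_{2n-2}\oplus\sigma F_1,\qquad
V=F_{2n-2}\oplus\sigma F_2 .
\]
So the clan is $(1,2,\gamma',1,2)$, where $\gamma'$ is the clan of a
general self-dual flag in $V'$, and we repeat.

\begin{theorem}
\label{t:sppq}
Let $\gamma$ be a symmetric clan of signature $(2p,2q)$. The variety
$X_\gamma$ satisfies the equivalent conditions of Theorem \ref{t:main} if
and only if
\begin{equation}
\label{e:spform}
\gamma=(\gamma_1,\gamma_\circ(p',q'),\gamma_1^\rev)
\end{equation}
for some $p',q'\geq0$ and some clan $\gamma_1$ avoiding the bad patterns.
In that case $X_\gamma$ fibers over a partial flag variety for $K$, and
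the fiber is the product of the smooth variety $X_{\gamma_1}$ of Section
\ref{s:upq} with the flag variety of $\Sp(2p'+2q',\C)$. Every $\gamma$
that avoids the bad patterns has the form \eqref{e:spform}.
\end{theorem}

\pf The parabolic subgroups containing $t$ are the stabilizers of the
$\sigma$-stable isotropic flags $0=U_0\subset\dots\subset U_k$. So the
derived functor varieties are the sets $K\Phi$, where $\Phi\subset\caB$
consists of the refinements of such a flag $U$. The variety $\Phi$ is the
product of the flag varieties of the $U_i/U_{i-1}$ and the variety of
self-dual flags in $U_k^\perp/U_k$. Apply \eqref{e:concat} to the flag
formed by the $U_i$ and the $U_i^\perp$, and use symmetry. It follows
that a general point of $\Phi$ has clan \eqref{e:spform}, where
$U_k^\perp/U_k$ has signature $(2p',2q')$ and $\gamma_1$ is the
concatenation of the blocks having the signatures of the $U_i/U_{i-1}$.
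Any sequence of signatures whose sum $(r,s)$ has $r\leq p$ and $s\leq q$
can occur. The first assertion now follows from Lemma \ref{l:blocks}.

For the second, project $K\Phi$ to the closed orbit $K\cdot U_k$. The
stabilizer of $U_k$ in $K$ acts on $U_k$ through the whole of
$\GL(r,\C)\times\GL(s,\C)$, so the fiber is the stated product.

Finally, a pair with one member in each half of $\gamma$ forms the
pattern $(1,2,1,2)$ with its mirror image. So if $\gamma$ avoids the bad
patterns, then $\gamma=(\gamma_1,\gamma_1^\rev)$, and $\gamma_1$ avoids
them too. \qed

\medskip

By Corollary \ref{c:isogeny}, the same criterion applies to the adjoint
group.

\section{$\SO^*(2n)$}
\label{s:sostar}

Let $V$ have signature $(n,n)$, and give it a nondegenerate symmetric
form for which $V_+$ and $V_-$ are isotropic. Fix dual bases
$a_1,\dots,a_n$ of $V_+$ and $b_1,\dots,b_n$ of $V_-$. Take $G=\SO(V)$
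and $t=\sqrt{-1}\,\sigma$, so that $K\simeq\GL(n,\C)$. All roots have the
same length, so \eqref{e:short} holds.

The one new feature is that the variety of self-dual flags has two
components, distinguished by the parity of $\dim(F_n\cap V_+)$. We take
$\caB$ to be the even one. The two are exchanged by the $G$-equivariant
involution $F\mapsto F^\dagger$, which replaces $F_n$ by the other
maximal isotropic subspace containing $F_{n-1}$.

Let $-\gamma$ denote $\gamma$ with all signs changed. A clan of length
$2n$ is {\em antisymmetric} if $\gamma^\rev=-\gamma$ and no pair occupies
positions $i$ and $2n+1-i$. It is {\em even} if the number of $+$ signs
plus the number of pairs among $c_1,\dots,c_n$ is even; by
\eqref{e:basis} this number is $\dim(F_n\cap V_+)$. Taking the clan of a
flag gives a bijection from $K\backslash\caB$ to the set of even
antisymmetric clans (\cite{MO}; see \cite[Appendix A]{W} for a proof).

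Let $\gamma^\dagger$ be obtained from $\gamma$ by exchanging $c_n$ and
$c_{n+1}$. If $F\in\caB$ has clan $\gamma$, then $F^\dagger$ has clan
$\gamma^\dagger$. To see this, it is enough to choose the basis
\eqref{e:basis} with $v_{n+1}$ isotropic and to exchange $v_n$ with
$v_{n+1}$. Isotropy is automatic if $c_{n+1}$ is a sign or has its mate
to the left. If its mate is $c_j$ with $j>n+1$, then $\sigma v_n\in F_n$
by antisymmetry. We may then add $\lambda v_n$ to $v_{n+1}$ and
$\lambda\sigma v_n$ to $v_j$, and a suitable scalar $\lambda$ makes
$v_{n+1}$ isotropic.

The clan $\gamma_\circ(n,n)$ of a general flag in $\caB$ is given by the
right side of \eqref{e:open} with $k=\lfloor n/2\rfloor$, the string of
signs being empty for even $n$ and replaced by $(-,+)$ for odd $n$. The
argument for \eqref{e:open} applies again: the form
$\langle\sigma u,v\rangle$ is alternating, for $n\geq2$ it is nonzero on
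the isotropic plane spanned by $a_1+b_2$ and $a_2-b_1$, and
$(1,2,\gamma',1,2)$ is even exactly when $\gamma'$ is.

\begin{theorem}
\label{t:sostar}
Let $\gamma$ be an even antisymmetric clan of length $2n$. The variety
$X_\gamma$ satisfies the equivalent conditions of Theorem \ref{t:main} if
and only if $\gamma$ or $\gamma^\dagger$ equals
\begin{equation}
\label{e:soform}
(\gamma_1,\gamma_\circ(m,m),-\gamma_1^\rev)
\end{equation}
for some $m\geq0$ and some clan $\gamma_1$ avoiding the bad patterns. In
that case $X_\gamma$ fibers over a partial flag variety for $K$, and the
fiber is the product of the smooth variety $X_{\gamma_1}$ of Section
\ref{s:upq} with the flag variety of $\SO(2m,\C)$. Every $\gamma$ that
avoids the bad patterns has the form \eqref{e:soform}.
\end{theorem}

\pf The parabolic subgroups $Q$ containing $t$ are the stabilizers of the
$\sigma$-stable isotropic flags $0=U_0\subset\dots\subset U_k$. The fiber
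of $\caB\to G/Q$ over $U$ consists of those $F\in\caB$ such that $F$ or
$F^\dagger$ refines $U$. Put $m=n-\dim U_k$. Let $\Phi$ be the set of
self-dual refinements of $U$ whose induced flag in $U_k^\perp/U_k$ lies
in the even component; this is no condition if $m=0$. Then $\Phi$ is the
product of the flag varieties of the $U_i/U_{i-1}$ and that of
$\SO(2m,\C)$. The fiber over $U$ is whichever of $\Phi$ and
$\Phi^\dagger$ lies in $\caB$.

By \eqref{e:concat} and antisymmetry, a general point of $\Phi$ has clan
\eqref{e:soform}, where $\gamma_1$ is the concatenation of the blocks
having the signatures of the $U_i/U_{i-1}$. So the clan of the derived
functor variety is whichever of \eqref{e:soform} and its image under
$\dagger$ is even. Any sequence of signatures of total dimension at most
$n$ can occur, as we see by choosing one of $a_i,b_i$ for each
$i\leq n-m$. The first assertion now follows from Lemma \ref{l:blocks}.
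Since $X_\gamma$ is $K$-equivariantly isomorphic to $K\Phi$, the last two
paragraphs of the proof of Theorem \ref{t:sppq} give the other two, with
$-\gamma_1^\rev$ in place of $\gamma_1^\rev$. \qed

\medskip

By Corollary \ref{c:isogeny}, the same criterion applies to every group
isogenous to $\SO(2n,\C)$.

\section{examples}
\label{s:examples}

The first two examples account for the differences between our
statements and those of \cite{MT}. The third shows that \eqref{e:short}
cannot be dropped.

\begin{example}
\label{e:every}
For $\U(2,2)$, consider the orbit closure
$X=\{F\mid F_2\cap V_+\neq0\}$. It is the preimage of a quadric cone with
vertex $V_+$ in the Grassmannian of planes. So it is singular, and by
Theorem \ref{t:main} it is not rationally smooth. It is smooth along the
closed orbit $(+,-,+,-)$, however, so Springer's inequality fails there.
The same happens for $\Sp(2,2)$, where $X$ occurs as the fiber of an
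orbit closure over a closed orbit of Lagrangian subspaces. Hence the word
``some'' at the end of \cite[Theorems 2.2 and 3.2]{MT} must be read as
``every'', which is the wording of \cite[Theorem 4.2]{MT}.
\end{example}

\begin{example}
\label{e:missing}
For $\SO^*(2n)$, the smooth closures listed in \cite[Lemma 4.1 and
Theorem 4.2]{MT} have clans of two kinds. The first is
$(\gamma_1,\pm\gamma_\circ(m,m),-\gamma_1^\rev)$, where $\gamma_1$ avoids
the bad patterns. The second, for even $n$, is
$(1,\delta,2,1,-\delta^\rev,2)$, where $(1,\delta,1)$ avoids them.
Theorem \ref{t:sostar} contains both kinds: $-\gamma_\circ(m,m)$ is either
$\gamma_\circ(m,m)$ or $\gamma_\circ(m,m)^\dagger$, and $\dagger$ takes a
clan of the second kind to \eqref{e:soform} with $m=0$. It also contains
\[
(1,-,2,1,+,2),\qquad (+,1,+,2,1,-,2,-),\qquad (+,1,2,3,3,4,4,1,2,-),
\]
which include $(1,2,1,2)$ and are of neither kind. Their smoothness can
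be confirmed independently. The first belongs to $\SO^*(6)$, where every
orbit closure is smooth, as \cite[Section 5]{MT} points out. The second
is the vertex ${+}A{+}A$ of \cite[Figure 4]{MT}, which is shown there as
smooth. The closure for the third is $\{F\in\caB\mid F_1\subset V_+\}$,
a bundle of flag varieties over $\bbP(V_+)$.
\end{example}

\begin{example}
For $\Sp(4,\R)$ the subspaces $V_\pm\subset\C^4$ are Lagrangian,
$K=\GL(2,\C)$, and the long roots are noncompact. The equation
$\langle\sigma v,v\rangle=0$ defines a smooth $K$-stable quadric in
$\bbP^3$, whose preimage in $\caB$ is a smooth orbit closure of
codimension one. It is not a derived functor variety, because closed $K$
orbits have dimension at most one, while each $G/Q$ with $Q\neq G$ has
dimension at least three.
\end{example}

\end{document}
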